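\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Sig}{\Sigma}
\newcommand{\DD}{\Delta}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Rim Surgery in Every Self-Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rim surgery, due to Fintushel and Stern, uses a knot $K\subset S^3$ to turn a surface $\Sig$ in a $4$-manifold $X$ into a new surface $\Sig_K$. For symplectic surfaces of genus $g>0$ with simply connected complement, it was known to change the smooth embedding when $\Sig\cdot\Sig\ge 2-2g$, and Mark asked what happens below this bound. We remove the bound. We also show that the open complement of $\Sig_K$ already determines the Alexander polynomial of $K$. The main step is to embed $X\setminus\Sig$ in a closed symplectic manifold in which the rim tori survive. A special case of our results is the following.
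\smallskip

\noindent{\bf Theorem.} {\em Let $\Sig$ be any symplectic surface of positive genus in a closed symplectic $4$-manifold $X$ with $b_1(X)=0$, and perform rim surgery along a nonseparating curve. If $X\setminus\Sig_{K_1}$ embeds smoothly in $X\setminus\Sig_{K_2}$, inducing an isomorphism on $H_2$, then $\DD_{K_1}(t)$ divides $\DD_{K_2}(t)$. In particular, if the two complements are diffeomorphic, then $\DD_{K_1}(t)=\DD_{K_2}(t)$.}
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sig$ be a closed connected oriented surface, smoothly embedded in a closed connected oriented $4$-manifold $X$. The normal circles over a simple closed curve $C\subset\Sig$ sweep out a {\it rim torus} $T_C$. Call $C$ {\it rim-essential} if $[T_C]\neq 0$ in $H_2(X\setminus\Sig;\Q)$. When $b_1(X)=0$, this just means that $C$ is nonseparating. Given such a curve and a knot $K\subset S^3$, the rim surgery of Fintushel and Stern \cite{FS1} produces a surface $\Sig_K\subset X$. If $X\setminus\Sig$ is simply connected, then $\Sig_K$ is topologically isotopic to $\Sig$. The problem is to tell the surfaces $\Sig_K$ apart smoothly.

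The main theorem of \cite{FS1} asserts that, for a class of pairs with $\Sig\cdot\Sig\ge0$ called SW-pairs, a diffeomorphism $(X,\Sig_{K_1})\to(X,\Sig_{K_2})$ forces the symmetrized Alexander polynomials $\DD_{K_1}$ and $\DD_{K_2}$ to agree. The addendum \cite{FS3} repairs a gap in the proof, with the weaker conclusion that the two polynomials have the same coefficients, counted with multiplicity. Mark \cite{M} used Heegaard Floer homology, and Alexander polynomials modulo $2$, to treat symplectic surfaces of genus $g$ with $\Sig\cdot\Sig\ge 2-2g$. He asked whether rim surgery changes the smooth embedding when $\Sig\cdot\Sig<2-2g$. To our knowledge his range has not been enlarged since; the recent refinements of Baykur and Sunukjian \cite{BS} are stated for $\Sig\cdot\Sig\geq0$. A special case of our results answers Mark's question.

\begin{thm}\label{sympthm}
Let $\Sig$ be a symplectic surface, of any self-intersection, in a closed symplectic $4$-manifold $X$, and perform rim surgery along a rim-essential curve. If the open manifolds $X\setminus\Sig_{K_1}$ and $X\setminus\Sig_{K_2}$ are diffeomorphic, then $\DD_{K_1}(t)=\DD_{K_2}(t)$. If $b_1(X)=0$ and $\DD_K(t)\ne1$, then $\Sig_K$ is not symplectic for any symplectic form on $X$.
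\end{thm}

Nothing is assumed about fundamental groups or about $b^+(X)$, and diffeomorphisms may reverse orientation. It follows that {\it every} symplectic surface of positive genus with simply connected complement has infinitely many exotic copies (Corollary~\ref{exotic}). For example, in the minimal elliptic surface $E(m)$, $m\ge2$, smooth the union of a section and $g$ regular fibers. The result is a symplectic surface of genus $g$ and self-intersection $2g-m$. It meets a nodal fiber once, so its complement is simply connected. For $m>4g-2$ it lies outside Mark's range.

The paper is organized as follows. In \S2 we recall rim surgery and its effect on the complement. The earlier nonvanishing arguments take a fiber sum of $(X,\Sig)$ with a surface of the opposite self-intersection, and the bound $2-2g$ is the adjunction inequality for that second surface. In \S3 we construct a substitute for the complement of the second surface which exists in every self-intersection. It is a symplectic manifold $W$, bounded by a given circle bundle over $\Sig$, in which a rim torus has positive area. This allows us to change the Euler number of the boundary at will by attaching an elliptic Lefschetz fibration along that torus. The attachment is a version of the toroidal handles of Niederkr\"uger and Wendl \cite{NW}; compare also Eliashberg's caps \cite{E} and, for circle bundles over tori, \cite{CW}.

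In \S4 we define {\it weak SW-pairs}. These are the pairs $(X,\Sig)$ for which $X\setminus\Sig$ embeds, injectively on rational $H_2$, in some closed $4$-manifold with $b^+>1$ and nonzero Seiberg--Witten polynomial. Every SW-pair is one. We also define a polynomial invariant of $X\setminus\Sig$ by taking a greatest common divisor over all such embeddings. This avoids the dependence on gluing maps which caused the gap in \cite{FS1}, and it requires no Floer homology. In \S5 we prove our main theorem:

\begin{thm}\label{mainthm}
Let $(X,\Sig)$ be a weak SW-pair, and perform rim surgery along a rim-essential curve. If there is a smooth embedding $X\setminus\Sig_{K_1}\to X\setminus\Sig_{K_2}$ which induces an isomorphism on $H_2(\,\cdot\,;\Z)$, then $\DD_{K_1}(t)$ divides $\DD_{K_2}(t)$ in $\Z[t^{\pm1}]$. In particular, if the two complements are diffeomorphic, then $\DD_{K_1}(t)=\DD_{K_2}(t)$.
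\end{thm}

\noindent This contains the statement originally made in \cite{FS1}. The last, algebraic, step of the proof adapts the unique factorization argument that Sunukjian \cite{S} gave for knot surgery on closed manifolds; see also \cite{JMZ}. Together with \cite{FS3}, his argument would already give equality of the polynomials for diffeomorphisms of pairs with $\Sig\cdot\Sig\ge0$. In \S6 we use $W$ to show that every symplectic pair with a rim-essential curve is a weak SW-pair, and we deduce Theorem~\ref{sympthm}.

We leave two questions open. First, suppose that $X$ is simply connected and has simple type, that $g\ge 2$, and that $|\kappa\cdot\Sig|+\Sig\cdot\Sig=2g-2$ for some basic class $\kappa$. Must $(X,\Sig)$ be a weak SW-pair, even if it is not symplectic? Second, can two knots with the same Alexander polynomial give smoothly distinct surfaces $\Sig_K$ with simply connected complements? Our invariant cannot detect this.

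\section{The complement of $\Sig_K$}

For an oriented $4$-manifold $V$, put $H(V)=H_2(V;\Z)/\text{torsion}$, and let $R(V)\subset H(V)$ be the subgroup of classes which have zero intersection number with every class. Alexander polynomials are normalized so that $\DD_K(t^{-1})=\DD_K(t)$ and $\DD_K(1)=1$.

\subsection{Rim tori}
Let $\nu\Sig$ be a closed tubular neighborhood of $\Sig$, with boundary circle bundle $\pi:Y\to\Sig$. Write
\[ U=X\setminus\Sig,\qquad M=X\setminus\operatorname{int}\nu\Sig, \]
so that $U$ is diffeomorphic to the interior of $M$ and $T_C=\pi^{-1}(C)$. In the exact sequence
\begin{equation}\label{rimseq}
H_3(X)\to H_3(X,U)\cong H_1(\Sig)\to H_2(U)\to H_2(X)
\end{equation}
the middle arrow takes $[C]$ to $\pm[T_C]$. Rim tori are nullhomologous in $X$, so their classes lie in $R(U)$. Let $R_\Sig\subset R(U)$ consist of the classes which are rational linear combinations of rim tori. If $b_1(X)=0$, then $R_\Sig$ has rank $2g$, and every nonseparating curve is rim-essential.

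By duality, $R(U)\otimes\Q$ is the image of $H_2(Y;\Q)$. When $\Sig\cdot\Sig\ne0$, the Gysin sequence shows that rim tori generate $H_2(Y)$, so in that case $R_\Sig=R(U)$.

\subsection{Knot surgery}
Let $T\subset V$ be a torus with a neighborhood $T^2\x D^2$, and let $E(K)$ be the exterior of $K$. Knot surgery \cite{FS2} is the operation
\[ V_K=\bigl(V\setminus \operatorname{int}(T^2\x D^2)\bigr)\cup \bigl(S^1\x E(K)\bigr), \]
where we allow any gluing that takes the longitude of $K$ to $\{\mathrm{pt}\}\x\bd D^2$. There is a degree one map from $E(K)$ to a solid torus which is a diffeomorphism on the boundary and an isomorphism on homology. Its product with the identity of $S^1$ extends by the identity to a map $h:V_K\to V$. By the Mayer--Vietoris sequence, $h$ is an isomorphism on homology, and since it has degree one it preserves intersection numbers. We always use $h$ to identify $H(V_K)$ with $H(V)$ and $R(V_K)$ with $R(V)$.

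\subsection{Rim surgery}
Trivialize $\nu\Sig$ over an annular neighborhood of $C$. This identifies a piece of $(X,\Sig)$ with $S^1\x(B^3,I)$, where $I$ is an unknotted arc. The surface $\Sig_K$ is obtained by replacing $I$ with an arc in which $K$ has been tied. The trivialization is arbitrary, so Kim's twist rim surgeries \cite{K} are included.

To pass from the complement of $I$ to that of the knotted arc, one replaces a solid torus around a meridian of $I$ by $E(K)$. Hence, as shown in \cite[\S2]{FS1},
\begin{equation}\label{compl}
X\setminus\Sig_K\cong U_K,
\end{equation}
where the knot surgery is performed on $T=T_C$. The class $[T]\in R(U_K)$ is represented by a rim torus of $\Sig_K$, namely the one over a parallel copy of $C$ outside the annulus.

\section{The standard piece $W$}

In this section $\Sig$ is an abstract closed connected surface with an area form $\sigma$, and $\pi:Y\to\Sig$ is an oriented circle bundle with {\it arbitrary} Euler number. We orient $Y$, and the tori $\pi^{-1}(c)$ over oriented curves $c$, by the fiber followed by the base. Our goal is:

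\begin{prop}\label{filling}
Let $\xi\in H^1(\Sig;\R)$ be nonzero. There is a closed $2$-form $\theta$ on $Y$, with $\int_{\pi^{-1}(c)}\theta=\xi(c)$ for every oriented simple closed curve $c$, which has the following property. For every sufficiently small $\eps>0$ there is a compact simply connected symplectic $4$-manifold $(W,\omega_W)$ with $b^+(W)\geq2$, with $\bd W=Y$ as oriented manifolds, and with
\[ \omega_W|_Y=\pi^*\sigma+\eps\theta. \]
\end{prop}

We first define $\theta$. We then treat the trivial bundle, and finally we correct the Euler number.

\subsection{The form $\theta$}
Choose an oriented simple closed curve $a$ with $\xi(a)>0$. A positive factor can be absorbed in $\eps$, so we may assume $\xi(a)=1$. Choose an annular neighborhood $A$ of $a$ with coordinates $(x,y)\in[-\delta,\delta]\x\R/\Z$ such that $\sigma=dx\wedge dy$ and $a=\{x=0\}$, oriented by $y$. Represent $\xi$ by a closed $1$-form $\beta$ which equals $dy$ on $A$.

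Let $Y_0=S^1\x\Sig$, with fiber coordinate $\mu\in\R/\Z$, and put $\theta_0=d\mu\wedge\beta$. For a suitable integer $k$, equal to the Euler number up to sign, $Y$ is obtained by cutting $Y_0$ along the torus $\{x=0\}$ and regluing by
\[ (\mu,y)\mapsto(\mu+ky,\,y). \]
This map preserves $d\mu\wedge dy$. Therefore $\theta_0$ induces a closed form $\theta$ on $Y$. Its integral along the fibers is $\beta$, so it has the required periods.

\subsection{The trivial bundle}
Let $g\geq 1$ be the genus of $\Sig$. A smooth curve of bidegree $(2,g+1)$ in $\CP^1\x\CP^1$ has genus $g$ and self-intersection $4g+4$. Blow up $4g+4$ of its points. This gives a simply connected K\"ahler surface $S$ containing a curve $F$ of genus $g$ and self-intersection zero. Scale the K\"ahler form so that $F$ has area $\int_\Sig\sigma$. By Moser's theorem and the symplectic neighborhood theorem, $F$ has a neighborhood symplectomorphic to the product of $(\Sig,\sigma)$ with a small disk.

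Let $N$ be the complement in $S$ of a smaller open product neighborhood. It is simply connected, because an exceptional sphere meets $F$ transversally in one point. Taking $\mu$ to be minus the normalized angle in the disk, we obtain a collar $(-\delta',0]\x Y_0$ of $\bd N$, with first coordinate $r$, on which the symplectic form is $\sigma+dr\wedge d\mu$. Thus $\bd N=Y_0$ as oriented manifolds.

Since $H^3(N,\bd N;\R)\cong H_1(N;\R)=0$, the pullback of $\theta_0$ to the collar extends, after decreasing $\delta'$, to a closed $2$-form on $N$. Add $\eps$ times this extension to the K\"ahler form. For small $\eps$ the result is a symplectic form $\omega_N$, and $\omega_N|_{Y_0}=\sigma+\eps\theta_0$. On the part of the collar lying over $A$, introduce the $\R/\Z$-valued coordinates
\[ p=\mu+x/\eps,\qquad q=y-r/\eps. \]
A direct calculation gives
\begin{equation}\label{product}
\begin{split}
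\omega_N&=dx\wedge dy+dr\wedge d\mu+\eps\,d\mu\wedge dy\\
&=\eps\,dp\wedge dq+\eps^{-1}dx\wedge dr .
\end{split}
\end{equation}
So this part of $N$ is a symplectic product $T^2\x B_0$, where $T^2$ has coordinates $(p,q)$ and $B_0=[-\delta,\delta]\x(-\delta',0]$ has coordinates $(x,r)$.

The same coordinates, with $r=0$, describe $Y$. By a {\it flat} torus bundle we mean one with an atlas whose transition maps are locally constant elements of $SL(2,\Z)$. Such a bundle carries a closed $2$-form given in every chart by $dp\wedge dq$. The regluing map of \S3.1 becomes
\[ \phi(p,q)=(p+kq,\,q). \]
We conclude:

\smallskip
\noindent$(*)$\quad {\it Off $A$, the pairs $(Y,\pi^*\sigma+\eps\theta)$ and $(Y_0,\sigma+\eps\theta_0)$ coincide. Over $A$, each is a flat torus bundle over $[-\delta,\delta]$ with the form $\eps\,dp\wedge dq$. With respect to the common trivializations at the two ends, the holonomy is $\phi$ for $Y$ and the identity for $Y_0$.}

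\subsection{An elliptic piece}
The next lemma is a relative form of the Thurston--Gompf construction.

\begin{lem}\label{elliptic}
For every $\psi\in SL(2,\Z)$ there is a genus one Lefschetz fibration $f:L\to D^2$, with $\pi_1(L)=1$ and $b^+(L)\ge2$, and a symplectic form $\omega_L$ with the following property. Over a collar of $\bd D^2$ the fibration is the flat torus bundle with monodromy $\psi$, and there $\omega_L=dp\wedge dq+f^*\tau$ for an area form $\tau$ on $D^2$.
\end{lem}

\begin{proof}
The right-handed Dehn twists $\gamma_1,\gamma_2$ about the two standard curves of $T^2$ generate $SL(2,\Z)$ and satisfy $(\gamma_1\gamma_2)^6=1$. Their inverses are therefore positive words, and so is $\psi$. Append $(\gamma_1\gamma_2)^{12}$ to such a word, and let $f:L\to D^2$ be the corresponding Lefschetz fibration, with one critical point in each singular fiber. The vanishing cycles generate $\pi_1(T^2)$, so $\pi_1(L)=1$. The appended word shows that $L$ contains the exterior of a regular fiber in an elliptic $K3$ surface, so $b^+(L)\ge2$.

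Over a collar $V_0$ of $\bd D^2$, identify $f$ with the flat bundle with monodromy $\psi$, and put $\eta_0=dp\wedge dq$. Since $H^3(L,\bd L;\R)=0$, there is a closed form $\zeta$ on $L$ with $\eta_0=\zeta+d\lambda_0$ over $V_0$. The class of $\zeta$ is positive on the fibers, and all fibers are irreducible.

We can now follow the proof of \cite[Theorem 10.2.18]{GS}. It provides open sets $V_1,\dots,V_l$ which together with $V_0$ cover $D^2$, and forms $\eta_i=\zeta+d\lambda_i$ on $f^{-1}(V_i)$ which are positive on the fibers and standard near the critical points. We may take $V_1,\dots,V_l$ to miss a smaller collar of $\bd D^2$, and each critical value to lie in only one $V_i$. For a subordinate partition of unity $\{\rho_i\}$, set
\[ \eta=\zeta+d\sum_{i=0}^l(\rho_i\circ f)\lambda_i . \]
As in that proof, $\eta$ is positive on the fibers and standard near the critical points, and $\omega_L=\eta+f^*\tau$ is symplectic when $\tau$ is a large multiple of the standard area form. Over the smaller collar, $\eta=\eta_0$.
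\end{proof}

\subsection{Proof of Proposition~\ref{filling}}
Take $L$ from Lemma~\ref{elliptic}, for a $\psi$ to be specified below, and give it the form $\eps\omega_L$. Let $B_1\subset D^2$ be a small half-disk at a boundary point. A flat chart identifies $f^{-1}(B_1)$ with a symplectic product $T^2\x B_1$. By \eqref{product}, the fiber form $\eps\,dp\wedge dq$ is the same as that of $T^2\x B_0\subset N$.

Form the oriented boundary connected sum of $B_0$ and $B_1$ by attaching a band $B$ along a short arc in $\{r=0\}$ and a short arc in $\bd D^2$. Let the sides of the band meet the old boundaries tangentially, so that no corners appear. Extend the area forms of $B_0$ and $B_1$ to an area form on $B_0\cup B\cup B_1$, and put
\[ W=N\cup(T^2\x B)\cup L. \]
The product form on $T^2\x B$ joins $\omega_N$ and $\eps\omega_L$ to give a symplectic form $\omega_W$. By van Kampen's theorem $W$ is simply connected, and $b^+(W)\ge b^+(L)\ge2$.

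Off $A$, the boundary of $W$ is that of $N$. The rest of $\bd W$ is a flat torus bundle over an arc. This arc starts along $\{r=0\}$ at $x=-\delta$, follows one side of $B$, runs around $\bd D^2$, returns along the other side of $B$, and ends at $x=\delta$. An area form restricts to zero on an arc, so on this bundle $\omega_W$ restricts to $\eps\,dp\wedge dq$. The holonomy from one end to the other is $\psi^{\pm1}$, where the sign depends only on orientation conventions. Choose $\psi$ so that this holonomy is $\phi$.

Parametrize the arc by $[-\delta,\delta]$, using $x$ near its ends. Two flat bundles over an interval, trivialized at the ends and having the same holonomy, are isomorphic relative to the ends. By $(*)$, we obtain a diffeomorphism $\bd W\to Y$ which is the identity off $A$ and which carries $\omega_W|_{\bd W}$ to $\pi^*\sigma+\eps\theta$. It preserves orientation, because it does so off $A$. \qed

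\section{Weak SW-pairs}

Let $Z$ be a closed connected oriented $4$-manifold with $b^+(Z)>1$, and fix a homology orientation. For $\kappa\in H(Z)$, let $\sw_Z(\kappa)$ be the sum of the Seiberg--Witten invariants of the spin$^c$ structures whose first Chern class is Poincar\'e dual to $\kappa$ modulo torsion. The Seiberg--Witten polynomial is
\[ \SW_Z=\sum_\kappa\sw_Z(\kappa)\exp(\kappa)\in\Z[H(Z)]. \]
We use two results from gauge theory.

\smallskip
\noindent{\bf (SW1)} (Taubes \cite{T1,T2}.) {\it If $(Z,\omega)$ is symplectic, with canonical class $\kappa_Z\in H(Z)$, then $\sw_Z(\kappa_Z)=\pm1$. Every other $\kappa$ with $\sw_Z(\kappa)\ne0$ satisfies $\langle\omega,\kappa\rangle<\langle\omega,\kappa_Z\rangle$.}

\smallskip
\noindent{\bf (SW2)} (The knot surgery formula.) {\it If $T\subset Z$ is a torus with trivial normal bundle and $[T]\ne0$ in $H(Z)$, then
\[ \SW_{Z_K}=\pm\,\SW_Z\cdot\DD_K(t^2),\qquad t=\exp[T]. \]}

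\noindent Formula (SW2) is due to Fintushel and Stern \cite{FS2}, under additional hypotheses on $T$ and on fundamental groups. The general form follows from Taubes' product formula \cite[Theorem 1.1]{T3}, which applies to a splitting along a $3$-torus on which some real cohomology class of $Z$ is nonzero. That formula expresses $\SW_{Z_K}$ and $\SW_Z$ as the invariant of the exterior of $T$ multiplied by that of $S^1\x E(K)$ and of $T^2\x D^2$, respectively. By Meng--Taubes \cite{MT}, these two factors are $\pm\DD_K(t^2)/(t-t^{-1})$ and $\pm1/(t-t^{-1})$.

Now let $U$ be the interior of a compact connected oriented $4$-manifold. A {\it closure} of $U$ is a smooth embedding $e:U\to Z$, with $Z$ as above, such that $e_*:H(U)\to H(Z)$ is injective. We do not require $e$ to preserve orientation. A closure $e$ and a class $\kappa\in H(Z)$ determine a Laurent polynomial
\[ P_{e,\kappa}=\sum_{v\in R(U)}\sw_Z(\kappa+e_*v)\exp(v)\in\Z[R(U)]. \]
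The sum is finite because $e_*$ is injective. The ring $\Z[R(U)]$ is a unique factorization domain, with units $\pm\exp(v)$. We may therefore define
\[ \cD(U)=\gcd\{P_{e,\kappa}\}, \]
where $e$ runs over all closures of $U$ and $\kappa$ over all classes. It is well defined up to units, and we write $\doteq$ for equality up to units. If there is no nonzero $P_{e,\kappa}$, we set $\cD(U)=0$.

We call $(X,\Sig)$ a {\it weak SW-pair} if $\cD(X\setminus\Sig)\ne0$. Equivalently, $X\setminus\Sig$ has a closure with $\SW_Z\ne0$. Closures will come from the following observation.

\begin{lem}\label{inject}
Suppose that $Z=M\cup_Y W$ is closed, that $b^+(Z)>1$, and that $W$ is simply connected. Then the inclusion of the interior of $M$ in $Z$ is a closure.
\end{lem}

\begin{proof}
We have $H_3(Z,M)\cong H_3(W,\bd W)\cong H^1(W)=0$, so $H_2(M)\to H_2(Z)$ is injective.
\end{proof}

In \cite{FS1}, an SW-pair is a pair with $\pi_1(X\setminus\Sig)=1$, $g>0$ and $\Sig\cdot\Sig=n\ge0$ which satisfies the following condition. After $n$ points of $\Sig$ are blown up, the fiber sum with a certain standard pair $(Y_g,S_g)$, which has $b^+>1$, has nonzero Seiberg--Witten invariant. That fiber sum is $M\cup W'$, where $W'$ is obtained by attaching $n$ two-handles to the simply connected exterior of $S_g$. By Lemma~\ref{inject}, every SW-pair is a weak SW-pair.

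\section{Weak SW-pairs and the Alexander polynomial}

We need two properties of $\cD$ and a fact about Laurent polynomials.

\begin{lem}\label{mono}
If a smooth embedding $j:U_1\to U_2$ induces an isomorphism on $H_2$, then $j_*R(U_1)=R(U_2)$, and $j_*\cD(U_1)$ divides $\cD(U_2)$.
\end{lem}

\begin{proof}
The first claim holds because $j_*$ preserves the intersection form up to sign. If $e$ is a closure of $U_2$, then $e\circ j$ is a closure of $U_1$, and $j_*P_{e\circ j,\kappa}=P_{e,\kappa}$. Hence $j_*\cD(U_1)$ divides every $P_{e,\kappa}$.
\end{proof}

\begin{lem}\label{mult}
Let $T\subset U$ be a torus whose class is a nonzero element of $R(U)$, and put $t=\exp[T]$. Then $\cD(U_K)\doteq\cD(U)\cdot\DD_K(t^2)$.
\end{lem}

\begin{proof}
An embedding $e:U\to Z$ gives an embedding $e_K:U_K\to Z_K$, by doing the knot surgery on $e(T)$. Every embedding $U_K\to Z'$ in a closed manifold arises in this way. Indeed, $Z'$ then contains $S^1\x E(K)$, and putting $T^2\x D^2$ back produces a closed manifold $Z\supset U$ with $Z_K=Z'$. The maps $h$ of \S2.2 commute with $e$ and $e_K$ and preserve intersection forms. So $e$ is a closure if and only if $e_K$ is.

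For a closure, $e_*[T]\ne0$, and (SW2) applies. If $e$ reverses orientation, $K$ is replaced by its mirror image, which has the same Alexander polynomial. Collecting the terms of (SW2) which lie in the coset $\kappa+e_*R(U)$ gives
\[ P_{e_K,\kappa}=\pm P_{e,\kappa}\cdot\DD_K(t^2). \]
Now take greatest common divisors.
\end{proof}

\begin{lem}[compare \cite{S}]\label{algebra}
Let $R$ be a finitely generated free abelian group, $\alpha$ an automorphism of $R$, and $t=\exp(v)$ with $0\ne v\in R$. Let $0\neq P\in\Z[R]$. If $\alpha\bigl(P\,\DD_{K_1}(t^2)\bigr)$ divides $P\,\DD_{K_2}(t^2)$, then $\DD_{K_1}$ divides $\DD_{K_2}$.
\end{lem}

\begin{proof}
Write $v=dv_0$ with $v_0$ primitive and $d\geq1$. Put $s=\exp(v_0)$ and $f_i=\DD_{K_i}(s^{2d})$. Call two irreducible elements of $\Z[R]$ equivalent if some automorphism of $R$ carries one to a unit times the other. For $\varphi$ irreducible and $Q\ne0$, let $n_\varphi(Q)$ be the number of irreducible factors of $Q$ equivalent to $\varphi$, counted with multiplicity. This number is nonnegative, additive under products, and invariant under $\alpha$. The hypothesis gives $n_\varphi(P)+n_\varphi(f_1)\le n_\varphi(P)+n_\varphi(f_2)$, so
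\begin{equation}\label{count}
n_\varphi(f_1)\le n_\varphi(f_2)\quad\text{for all }\varphi .
\end{equation}

Since $v_0$ belongs to a basis of $R$, the factorization of $f_i$ in $\Z[s^{\pm1}]$ is also its factorization in $\Z[R]$. Since $f_i(1)=1$, each irreducible factor $\varphi(s)$ has at least two terms. An automorphism which carries $\varphi(s)$ to a unit times a polynomial in $s$ must then preserve the line through $v_0$, and so it sends $v_0$ to $\pm v_0$. Thus, up to units, the only polynomials in $s$ equivalent to $\varphi(s)$ are $\varphi(s)$ and $\varphi(s^{-1})$. These have the same multiplicity in $f_i$, because $f_i$ is symmetric.

Consequently $n_\varphi(f_i)$ is the multiplicity of $\varphi$ in $f_i$ if $\varphi(s)\doteq\varphi(s^{-1})$, and is twice that multiplicity otherwise. By \eqref{count}, $f_1$ divides $f_2$ in $\Z[s^{\pm1}]$. The quotient is unchanged when $s$ is multiplied by a $2d$-th root of unity, so it lies in $\Z[s^{\pm2d}]$. Hence $\DD_{K_1}$ divides $\DD_{K_2}$.
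\end{proof}

\noindent{\bf Theorem 1.2.} {\em Let $(X,\Sig)$ be a weak SW-pair, and perform rim surgery along a rim-essential curve. If there is a smooth embedding $X\setminus\Sig_{K_1}\to X\setminus\Sig_{K_2}$ which induces an isomorphism on $H_2(\,\cdot\,;\Z)$, then $\DD_{K_1}(t)$ divides $\DD_{K_2}(t)$ in $\Z[t^{\pm1}]$. In particular, if the two complements are diffeomorphic, then $\DD_{K_1}(t)=\DD_{K_2}(t)$.}

\begin{proof}
Let $U=X\setminus\Sig$ and $t=\exp[T_C]$. By \eqref{compl} and Lemma~\ref{mult},
\[ \cD(X\setminus\Sig_{K_i})\doteq\cD(U)\cdot\DD_{K_i}(t^2) \]
in $\Z[R(U)]$, and $\cD(U)\ne0$ by hypothesis. By Lemma~\ref{mono}, the embedding induces an automorphism of $R(U)$ which carries the first of these polynomials to a divisor of the second. Lemma~\ref{algebra} shows that $\DD_{K_1}$ divides $\DD_{K_2}$. If the complements are diffeomorphic, each polynomial divides the other, and our normalization makes them equal.
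\end{proof}

Divisibility cannot be improved to equality in the first assertion. The surface $\Sig_{K\#J}$ is obtained from $\Sig_K$ by a rim surgery, which can be done in an arbitrarily thin neighborhood of $\Sig_K$. So $X\setminus\Sig_K$ always embeds in $X\setminus\Sig_{K\#J}$, inducing an isomorphism on $H_2$.

\section{Rim surgery on symplectic surfaces}

It remains to close up the complement of a symplectic surface.

\begin{thm}\label{closure}
Let $\Sig$ be a symplectic surface in a closed symplectic $4$-manifold $(X,\omega)$, and let $U=X\setminus\Sig$. Suppose that $u\in H^2(U;\R)$ is nonzero on $R_\Sig$. Then there are a closure $e:U\to Z$, a symplectic form $\omega_Z$ on $Z$, and $\eps>0$ such that
\[ \langle\omega_Z,e_*v\rangle=\eps\langle u,v\rangle\qquad\text{for all }v\in R_\Sig. \]
In particular, if $\Sig$ has a rim-essential curve, then $(X,\Sig)$ is a weak SW-pair.
\end{thm}

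\begin{proof}
By the symplectic neighborhood theorem, we may choose $\nu\Sig$ so that $\omega|_Y=\pi^*\sigma$ for an area form $\sigma$ on $\Sig$. The orientation of $Y$ as the boundary of $\nu\Sig$ is the one used in \S3, so $\bd M=-Y$.

Let $\xi\in H^1(\Sig;\R)$ be the integral of $u|_Y$ along the fibers, so that $\xi(c)=\langle u,[T_c]\rangle$. By hypothesis $\xi\neq0$. Take $\theta$ from Proposition~\ref{filling}. The class $u|_Y-[\theta]$ has zero integral along the fibers. By the Gysin sequence it equals $\lambda\,\pi^*[\sigma]=\lambda[\omega]|_Y$ for some $\lambda\in\R$. Hence $u-\lambda[\omega]$ is represented on $M$ by a closed form $\Theta$ with $\Theta|_Y=\theta$.

Since $M$ is compact, $\omega_M=\omega+\eps\Theta$ is symplectic for small $\eps>0$. Its restriction to $Y$ is $\pi^*\sigma+\eps\theta$. Choose $\eps$ small enough that Proposition~\ref{filling} also provides $(W,\omega_W)$. The manifolds $M$ and $W$ induce opposite orientations on $Y$, and their symplectic forms have the same restriction to $Y$. The symplectic form near a hypersurface is determined by its restriction to the hypersurface \cite{Go}. Therefore $\omega_M$ and $\omega_W$ glue to a symplectic form $\omega_Z$ on
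\[ Z=M\cup_YW. \]
We have $b^+(Z)\ge b^+(W)\ge2$, and $W$ is simply connected. By Lemma~\ref{inject}, the inclusion $e$ of $U\cong\operatorname{int}M$ is a closure. The integral of $\omega_Z$ over a rim torus $T_c\subset Y$ is $\eps\xi(c)=\eps\langle u,[T_c]\rangle$, which proves the displayed formula.

Finally, if $\Sig$ has a rim-essential curve, then a class $u$ as in the statement exists, and $\SW_Z\ne0$ by (SW1).
\end{proof}

The freedom to choose $u$ gives more than nonvanishing. The next proof follows the use of (SW1) in \cite[\S6]{FS1}.

\begin{prop}\label{unit}
Let $\Sig$ be a symplectic surface of positive genus in a closed symplectic $4$-manifold $X$ with $b_1(X)=0$. Then every $Q\in\Z[R_\Sig]$ which divides $\cD(X\setminus\Sig)$ is a unit. In particular, if $\Sig\cdot\Sig\ne0$, then $\cD(X\setminus\Sig)\doteq1$, and for rim surgery along a nonseparating curve $C$,
\[ \cD(X\setminus\Sig_K)\doteq\DD_K(t^2),\qquad t=\exp[T_C]. \]
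\end{prop}

\begin{proof}
For a homomorphism $\ell:R(U)\to\R$ and a nonzero $P\in\Z[R(U)]$, let $P^\ell$ be the sum of the terms of $P$ on whose exponents $\ell$ is largest. Then $(PP')^\ell=P^\ell P'^{\,\ell}$.

Let $u$ be any nonzero homomorphism $R_\Sig\to\R$, and extend it to a class in $H^2(U;\R)$. Take the closure given by Theorem~\ref{closure}, and put $\ell(v)=\langle\omega_Z,e_*v\rangle$. By (SW1) and the injectivity of $e_*$, we have $(P_{e,\kappa_Z})^\ell=\pm1$. Since $Q$ divides $P_{e,\kappa_Z}$, it follows that $Q^\ell$ is a unit. On $R_\Sig$ we have $\ell=\eps u$. So $Q^u$ is a unit for every $u\ne0$.

The group $R_\Sig$ has rank $2g\ge2$. If $Q$ had more than one term, some nonzero $u$ would attain its maximum on a positive-dimensional face of the Newton polytope of $Q$. (Take a facet if the polytope has full dimension, and the whole polytope otherwise.) Then $Q^u$ would have at least two terms, which is impossible. So $Q$ has a single term, and $Q=Q^u$ is a unit.

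When $\Sig\cdot\Sig\ne0$ we have $R_\Sig=R(U)$, so we may take $Q=\cD(U)$. The last formula then follows from Lemma~\ref{mult}.
\end{proof}

\noindent{\bf Theorem 1.1.} {\em Let $\Sig$ be a symplectic surface, of any self-intersection, in a closed symplectic $4$-manifold $X$, and perform rim surgery along a rim-essential curve. If the open manifolds $X\setminus\Sig_{K_1}$ and $X\setminus\Sig_{K_2}$ are diffeomorphic, then $\DD_{K_1}(t)=\DD_{K_2}(t)$. If $b_1(X)=0$ and $\DD_K(t)\ne1$, then $\Sig_K$ is not symplectic for any symplectic form on $X$.}

\begin{proof}
By Theorem~\ref{closure}, $(X,\Sig)$ is a weak SW-pair, so the first statement follows from Theorem~\ref{mainthm}.

For the second, Lemma~\ref{mult} shows that $\DD_K(t^2)$ divides $\cD(X\setminus\Sig_K)$, where $t=\exp[T_C]$. By \S2.3, $[T_C]$ is a nonzero element of $R_{\Sig_K}$. If $\Sig_K$ were symplectic for some form on $X$, then Proposition~\ref{unit}, applied to $\Sig_K$, would make $\DD_K(t^2)$ a unit. This would force $\DD_K(t)=1$.
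\end{proof}

\begin{cor}\label{exotic}
Let $\Sig$ be a symplectic surface of positive genus in a closed symplectic $4$-manifold $X$, with $\pi_1(X\setminus\Sig)=1$. Then there are infinitely many smooth surfaces topologically isotopic to $\Sig$ whose complements are pairwise nondiffeomorphic. They can be chosen so that none is symplectic, and so that no complement embeds smoothly in another by a map inducing an isomorphism on $H_2$.
\end{cor}

\begin{proof}
The manifold $X$ is simply connected. Fix a nonseparating curve on $\Sig$, and let $K$ run over the $(2,p)$ torus knots, with $p$ an odd prime. Each $\Sig_K$ has simply connected complement, and has the same genus and homology class as $\Sig$ \cite[\S2]{FS1}. It is therefore topologically isotopic to $\Sig$, by Boyer's theorem \cite[Theorem F]{B}. Up to units, the polynomials $\DD_K$ are the cyclotomic polynomials $\Phi_{2p}$, and none of these divides another. Now apply Theorems~\ref{closure}, \ref{mainthm} and~\ref{sympthm}.
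\end{proof}

\end{document}
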